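\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathscr A_g^n}
\newcommand{\tA}{\tilde{\mathscr A}_g^n}
\newcommand{\calP}{\mathcal P}
\newcommand{\E}{{\sf E}}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lmm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\title{Components of the space of Pell--Abel equations\\ via chord diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Pell--Abel equations $P^2-DQ^2=1$ for which $D$ and the primitive
solution $P$ have prescribed degrees. Bogatyr\"ev and Gendron proved that the
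connected components of this space are classified by the numbers of roots of $D$
at which $P$ equals $1$ and $-1$. We give a short proof. By Riemann's existence
theorem, every component is represented by a cyclic word of positive integers, and
the word may be changed by the rule
$(\alpha,\beta,\gamma)\mapsto(\alpha\pm\beta,\beta,\gamma\mp\beta)$. Euclid's
algorithm and one three-step identity bring it to a standard form.
\end{abstract}

\section{Introduction}

While looking for hyperelliptic integrals that can be expressed by logarithms,
Abel~\cite{Abel} was led to the \emph{Pell--Abel equation}
\begin{equation}\label{PA}\tag{PA}
P^2(x)-D(x)Q^2(x)=1 .
\end{equation}
The datum is a monic complex polynomial $D$ of degree $2g+2$ with simple roots,
and the unknowns are the polynomials $P$ and $Q$. The \emph{degree} of a solution
is $\deg P$. A solution of least positive degree is called \emph{primitive}. When
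it exists, it is unique up to the signs of $P$ and $Q$.

For $g\ge0$ and $n\ge1$, let $\tA\subset\CC^{2g+2}$ be the set of those $D$ whose
primitive solution exists and has degree $n$. Let $\A$ be its quotient by the
affine changes of the variable $x$. At each root of $D$ the primitive solution
takes the value $1$ or $-1$, which divides the roots into two sets $\E^+$ and
$\E^-$. The unordered pair $(|\E^+|,|\E^-|)$ is the \emph{degree partition} of
$D$. The purpose of this paper is to give a simpler proof of the main result of
Bogatyr\"ev and Gendron \cite[Theorem~1.2]{BG}.

\begin{thrm}\label{main}
The space $\A$ is empty if $n\le g$, and also if $g=0$ and $n>1$. In all other
cases the degree partition is a bijection from the set of connected components of
$\A$ to the set of unordered pairs of integers $(p,q)$ with
\begin{equation}\label{adm}
p+q=2g+2,\qquad 0<p,q\le n,\qquad p\equiv q\equiv n \pmod 2 .
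\end{equation}
With $m=\min(g,n-g-1)$, the number of components is $[m/2]+1$ for $n+g$ odd and
$[(m+1)/2]$ for $n+g$ even, where $[\,\cdot\,]$ is the integer part.
\end{thrm}

The extreme cases are immediate. A nonconstant solution has degree
$g+1+\deg Q>g$. For $g=0$ every $D$ is equivalent to $x^2-1$, with primitive
solution $(x,1)$ and partition $(1,1)$. From now on we assume $n>g\ge1$.

In Section~\ref{sec:prim} we pass from $D$ to the polynomial $P$ and recall how to
recognise primitivity. In Section~\ref{sec:diag} we represent each component by a
chord diagram, of which we retain only the distances between the $2g+2$ unmatched
points. These distances form a cyclic word, and we find a move on words that does
not change the component. Section~\ref{sec:std} reduces every word to a standard
form that depends only on the degree partition. Section~\ref{sec:inv} shows that
the partition is constant on components and takes exactly the
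values~\eqref{adm}. Apart from basic facts on Riemann surfaces, the only result
we quote is Riemann's existence theorem.

\paragraph{Earlier work.}
The only previous proof known to us is that of \cite{BG}, following the
announcement~\cite{BGshort}. The existence of solutions of every degree $n>g$ is
treated in~\cite{Gen}. The proof in \cite{BG} encodes the flat structure of a
quadratic differential by a weighted planar graph and characterises the graphs
that occur. It then deforms them by rolling, attaching and pumping, in an
induction on the genus with separate cases for an imprimitive subgraph. None of
this machinery is needed here, and neither is the smoothness of $\A$.

We do borrow ideas from \cite{BG}. Besides the invariant, we keep the plan of
first creating a piece of size one by a divisibility argument and then using it
as a catalyst. Our standard words, made of ones and twos, resemble the linear
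graphs of that paper. Our move is the formula for the action of a half twist on
periods, which serves in \cite[Section~6.2]{BG} to distinguish components. What
is new is that we use it to \emph{connect} them: the move can be realised
whenever it keeps all entries positive (Proposition~\ref{prop:moves}), and no
other move is required (Theorem~\ref{thm:std}).

The dictionary between polynomials, permutations and noncrossing partitions is
well known. Solutions of \eqref{PA} are described by their monodromy
in~\cite{BCZ}. Noncrossing matchings of polynomials and their flips appear
in~\cite{MSS,Sav}. Dougherty and McCammond~\cite{DM} describe the whole space of
polynomials with critical values in an interval by chains of noncrossing
partitions. Sections~\ref{sec:mono}--\ref{sec:equiv} prove the small part of this
dictionary that we need, and we claim no novelty for it.

\section{Primitive solutions of the Pell--Abel equation}\label{sec:prim}

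Let $M$ be the affine curve $w^2=D(x)$, with the involution $J(x,w)=(x,-w)$. It
has two points at infinity, exchanged by $J$. Solutions of \eqref{PA} correspond
to functions $f=P+wQ$ on $M$ with $f\cdot(f\circ J)=1$, and these form a group
under multiplication. The order of $f$ at one point at infinity is a homomorphism
to $\ZZ$ with kernel $\{\pm1\}$. Its absolute value is $\deg P$, because
$2P=f+1/f$. So if $f_0$ comes from a primitive solution, the group consists of the
functions $\pm f_0^k$ with $k\in\ZZ$. The following lemma is a form of the
classical period criterion, compare \cite[Theorem~2.1]{BG}.

\begin{lmm}\label{lem:wind}
A nonconstant solution is primitive if and only if the winding numbers of
$f\colon M\to\CC^*$ along the closed curves of $M$ have greatest common
divisor~$1$.
\end{lmm}

\begin{proof}
If the solution is not primitive, then $f=\pm f_0^k$ with $|k|\ge2$, and $k$
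divides all winding numbers. Conversely, if $k\ge2$ divides them all, then
$f=\varphi^k$ with $\varphi$ holomorphic on $M$. Having polynomial growth,
$\varphi$ lies in $\CC[x]+w\,\CC[x]$. The product $\varphi\cdot(\varphi\circ J)$
is a $k$-th root of unity, so a scalar multiple of $\varphi$ gives a solution of
degree $(\deg P)/k$.
\end{proof}

Call a polynomial \emph{normalised} if it has the form $x^n+O(x^{n-2})$. Let
$\calP$ be the set of normalised $P$ such that $P^2-1$ has exactly $2g+2$ roots of
odd multiplicity. Each $P\in\calP$ determines monic polynomials $D$ and $Q$
satisfying \eqref{PA}, the roots of $D$ being these $2g+2$ points. We call $P$
\emph{primitive} if this solution is primitive, and then write $[P]\in\A$ for the
class of $D$. Every point of $\A$ has this form, since any polynomial of degree
$n$ can be normalised by an affine change of~$x$.

\begin{lmm}\label{lem:path}
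If a path $P_t$ in $\calP$ contains a primitive polynomial, then every $P_t$ is
primitive and $[P_t]$ is a path in $\A$.
\end{lmm}

\begin{proof}
Take small disjoint discs around the roots of odd multiplicity of $P_{t_0}^2-1$.
For $t$ near $t_0$, each disc contains a root of odd multiplicity of $P_t^2-1$,
and this accounts for all $2g+2$ of them. Hence $D_t$, and with it $Q_t$, is
continuous in $t$. The curves $M_t$ form a locally trivial family, so the winding
numbers of $f_t$ are locally constant. Apply Lemma~\ref{lem:wind}.
\end{proof}

\section{Representation by chord diagrams}\label{sec:diag}

\subsection{Polynomials and their monodromy}\label{sec:mono}

Let $P$ be normalised, with critical values in a finite set $V$. Take the base
point $iR$, with $R>0$ large. The $n$ lifts of the ray $[iR,i\infty)$ go to
infinity in the directions $\exp(i\pi(j+\frac12)/n)$, where $j$ runs over the set
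$I$ of even elements of $\ZZ/2n\ZZ$. This labels the fibre over $iR$ by $I$, so
the monodromy of $P$ is an action of $\pi_1(\CC\setminus V,iR)$ on $I$. We compose
permutations from right to left, and write $|\sigma|$ for $n$ minus the number of
cycles of a permutation $\sigma$ of $I$.

\begin{thrm}[Riemann's existence theorem, see {\cite[Section~1.8]{LZ}}]\label{RET}
Taking the monodromy is a bijection from the normalised polynomials with critical
values in $V$ to the actions of $\pi_1(\CC\setminus V,iR)$ on $I$ such that
\begin{enumerate}[(i)]
\item the counterclockwise circle of radius $R$ acts as $c\colon j\mapsto j+2$;
\item the monodromies $\sigma_v$ around the points $v\in V$ satisfy
$\sum_v|\sigma_v|=n-1$.
\end{enumerate}
\end{thrm}

Here (i) and (ii) say that the covering is connected, of genus zero and totally
ramified at infinity. It is therefore a polynomial up to an affine change of $x$,
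and the normalisation together with the labels removes this ambiguity.

Along a path of normalised polynomials, the monodromy of a loop does not change as
long as the loop avoids the critical values. We use this fact without further
mention.

\begin{lmm}\label{lem:move}
Let $v_1(t),\dots,v_r(t)$, $0\le t\le1$, be paths in $\CC$ that are pairwise
distinct at each time $t<1$. A normalised polynomial $P_0$ with critical values
among the $v_k(0)$ extends to a path $P_t$, $0\le t\le 1$, of normalised
polynomials with critical values among the $v_k(t)$.
\end{lmm}

\begin{proof}
For $t<1$, transport the monodromy of $P_0$ by an isotopy that follows the paths,
and let $P_t$ be given by Theorem~\ref{RET}. The coefficients of the $P_t$ are
bounded. Otherwise, for suitable $\lambda\to\infty$, a sequence of polynomials
$\lambda^{-n}P_t(\lambda x)$ would converge to a normalised polynomial other than
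$x^n$ with $0$ as its only critical value. This is impossible, since such a
polynomial has only one root.

Fix $t_0\in[0,1]$. Any limit point of $P_t$ as $t\to t_0$ has its critical values
among the $v_k(t_0)$. Its monodromy along a loop avoiding these points is the
common monodromy of the $P_t$ with $t$ near $t_0$. By Theorem~\ref{RET} there is
only one limit point. For $t_0<1$ it is $P_{t_0}$, and for $t_0=1$ we take it as
$P_1$.
\end{proof}

\subsection{The diagram of a polynomial}\label{sec:dict}

\begin{defn}
Place the elements of $\ZZ/2n\ZZ$ counterclockwise on a circle. A \emph{diagram}
is a partition of these points into blocks with disjoint convex hulls, such that
the points of each block have the same parity.
\end{defn}

Let $P$ be normalised, with critical values in $\{-1,0,1\}$. The preimage of the
rays $(1,+\infty)$ and $(-\infty,-1)$ consists of $2n$ disjoint arcs $L_j$. The
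arc $L_j$ starts at a root of $P-(-1)^j$ and goes to infinity in the direction
$\exp(i\pi j/n)$. Grouping the indices $j$ according to the origin of $L_j$, we
obtain the \emph{diagram of $P$}. Its blocks correspond to the roots of $P^2-1$,
and the size of a block is the multiplicity of the root.

\begin{lmm}\label{lem:dict}
Every diagram $\Delta$ is the diagram of exactly one normalised polynomial
$P_\Delta$ with critical values in $\{-1,0,1\}$.
\end{lmm}

\begin{proof}
Let $\sigma$ send each point to the next point of its block, counterclockwise. We
always join the base point to real critical values through the upper half-plane.
Over this half-plane, the sheet with label $j\in I$ lies between $L_j$ and
$L_{j+1}$. So $P$ has diagram $\Delta$ if and only if its monodromies around $1$
and $-1$ are
\[
a(j)=\sigma(j)\qquad\text{and}\qquad b(j)=\sigma(j+1)-1\qquad(j\in I).
\]
The monodromy $u$ around $0$ is then determined by $c=aub$. By Theorem~\ref{RET},
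it remains to check that $|a|+|u|+|b|=n-1$.

The convex hulls of the blocks cut the disc into $1+|a|+|b|$ regions. Going
counterclockwise around a region, the arc $(j,j+1)$ of the circle is followed by
the arc $(\kappa(j),\kappa(j)+1)$, where
\[
\kappa(j)=\sigma^{-1}(j+1)
\]
is the Kreweras complement~\cite{Kre}. Thus $\kappa$ has one cycle for each
region. It reverses parity, and $u=a^{-1}cb^{-1}$ is the restriction of $\kappa^2$
to $I$. Hence $u$ has $1+|a|+|b|$ cycles, as required.
\end{proof}

\subsection{Equivalent diagrams}\label{sec:equiv}

From now on, all diagrams have exactly $2g+2$ blocks of odd size, which means that
$P_\Delta\in\calP$. Two diagrams are \emph{equivalent} if they are joined by a
chain of such diagrams in which each step rotates the circle, unites two blocks,
or splits a block in two.

\begin{prop}\label{prop:equiv}
\begin{enumerate}[(i)]
\item Every point of $\A$ is joined by a path to a point $[P_\Delta]$.
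\item If $P_\Delta$ is primitive and $\Delta^*$ is equivalent to $\Delta$, then
$P_{\Delta^*}$ is primitive and $[P_\Delta]$ is joined to $[P_{\Delta^*}]$ by a
path in $\A$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $P\in\calP$ be primitive. Apply Lemma~\ref{lem:move} with two constant
paths at $\pm1$ and with paths in $\CC\setminus\{\pm1\}$ that lead all other
critical values to $0$. The monodromies around $\pm1$ keep their cycle types, so
the polynomial stays in $\calP$. Conclude by Lemma~\ref{lem:path}.

(ii) Rotation by one step replaces $P_\Delta(x)$ by $-P_\Delta(e^{-i\pi/n}x)$,
which changes $D$ by an affine substitution. So by Lemma~\ref{lem:path} it is
enough to join $P_\Delta$ to $P_{\Delta^*}$ in $\calP$ when $\Delta^*$ is obtained
by uniting two blocks of even points. Let $(b,u,a)$ and $(b,u^*,a^*)$ be the two
monodromies. The two blocks lie on disjoint arcs of the circle, so $a^*=a\tau$,
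where $\tau$ is the transposition of their last points, and $|a^*|=|a|+1$. Hence
\[
c=a\,\tau\,u^*\,b,\qquad |a|+|\tau|+|u^*|+|b|=n-1 .
\]
Theorem~\ref{RET} gives a polynomial with monodromies $b,u^*,\tau,a$ around
$-1,0,\frac12,1$. Use Lemma~\ref{lem:move} to move the critical value $\frac12$
along the real axis. Moving it to $0$ leads to $P_\Delta$, and moving it to $1$
leads to $P_{\Delta^*}$. Except at the endpoint $P_{\Delta^*}$, the multiplicities
of the roots of $P^2-1$ along this path are the block sizes of $\Delta$. So the
whole path lies in $\calP$.
\end{proof}

\subsection{The word of a chord diagram}\label{sec:word}

A \emph{chord diagram} is a diagram whose blocks are pairs, called \emph{chords},
or single points, called \emph{free}. Every diagram is equivalent to a chord
diagram, since we can split two consecutive points off any block of size at least
three. The free points correspond to the roots of $D$, the even ones to $\E^+$ and
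the odd ones to $\E^-$.

\begin{defn}
Let $\theta_1<\dots<\theta_{2g+2}<\theta_{2g+3}=\theta_1+2n$ be the free points of
a chord diagram. Its \emph{word} is the cyclic sequence $(h_1,\dots,h_{2g+2})$ of
the gaps $h_k=\theta_{k+1}-\theta_k$.
\end{defn}

Figure~\ref{fig} shows two examples.

\begin{lmm}\label{lem:word}
The word of a chord diagram $\Delta$ has the following properties.
\begin{enumerate}[(i)]
\item $h_1+h_3+\dots+h_{2g+1}=h_2+h_4+\dots+h_{2g+2}=n$.
\item $P_\Delta$ is primitive if and only if $\gcd(h_1,\dots,h_{2g+2})=1$.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) Colour the $2n$ arcs $(j,j+1)$ black and white, changing colour exactly at the
free points. Each side of a chord contains an odd number of points, hence an odd
number of free points. Now $\kappa(j)$ is $j+1$ if $j+1$ is free, and is the other
end of the chord at $j+1$ otherwise. In both cases $\kappa$ changes the colour of
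the arc. So there are $n$ arcs of each colour.

(ii) Write $P=P_\Delta$. The roots of $D$ are the origins $e_k$ of the arcs
$L_{\theta_k}$. Let $T$ be the tree formed by the parts of these arcs inside the
simple closed curve $|P|=R$, together with the part of this curve that runs
counterclockwise from $L_{\theta_1}$ to $L_{\theta_{2g+2}}$. The curve $M$
deformation retracts onto the preimage of $T$, which consists of two copies of $T$
glued at the points $e_k$. So $H_1(M,\ZZ)$ is generated by the loops $C_k$,
$k\le2g+1$, that go from $e_k$ to $e_{k+1}$ in one copy and return in the other.

Since $2P=f+1/f$, the function $f$ is real over the arcs $L_j$. Along $|P|=R$, its
argument changes from each $L_j$ to the next by $\pi$ in one copy and by $-\pi$ in
the other. The winding number of $f$ along $C_k$ is therefore $\pm h_k$. By~(i),
$h_{2g+2}$ is an integer combination of the other entries. Apply
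Lemma~\ref{lem:wind}.
\end{proof}

\subsection{Local moves}\label{sec:moves}

In a cyclic sequence of at least four positive integers, a \emph{jump} is a change
of three consecutive entries
\begin{equation}\label{jump}
(\alpha,\beta,\gamma)\longmapsto(\alpha\pm\beta,\ \beta,\ \gamma\mp\beta)
\end{equation}
that leaves all entries positive. In terms of free points, one point leaps over a
neighbour to the mirror position, without reaching the next free point.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25]
\begin{scope}
\draw[gray] (0,0) circle (1);
\foreach \x in {0,...,9} {\fill (36*\x:1) circle (1pt); \node at (36*\x:1.24) {\small\x};}
\foreach \x/\y in {2/4,6/8,5/9} \draw[thick] (36*\x:1)--(36*\y:1);
\foreach \x in {0,1,3,7} \filldraw[fill=white] (36*\x:1) circle (2.2pt);
\node at (0,-1.7) {$(1,2,4,3)$};
\end{scope}
\draw[->] (1.8,0)--(2.8,0);
\begin{scope}[xshift=4.6cm]
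\draw[gray] (0,0) circle (1);
\foreach \x in {0,...,9} {\fill (36*\x:1) circle (1pt); \node at (36*\x:1.24) {\small\x};}
\foreach \x/\y in {2/4,6/8,1/9} \draw[thick] (36*\x:1)--(36*\y:1);
\foreach \x in {0,3,5,7} \filldraw[fill=white] (36*\x:1) circle (2.2pt);
\node at (0,-1.7) {$(3,2,2,3)$};
\end{scope}
\end{tikzpicture}
\caption{Two chord diagrams with $g=1$, $n=5$, and their words. Free points are
white. When the end $5$ of a chord slides to $1$, the free point $1$ jumps
over~$3$.}
\label{fig}
\end{figure}

\begin{prop}\label{prop:moves}
\begin{enumerate}[(i)]
\item Chord diagrams with the same word are equivalent.
\item A jump applied to the word of a chord diagram gives the word of an
equivalent chord diagram.
\end{enumerate}
\end{prop}

\begin{proof}
Let $j<k$ be points of the same parity, in different blocks and not both free.
Suppose that no chord has exactly one end strictly between them. Then the union of
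their two blocks lies on one side of every other chord. So we may unite these
blocks and split them again in another way. This gives two operations within an
equivalence class:
\begin{itemize}
\item the \emph{flip} replaces chords $\{j,j'\}$, $\{k,k'\}$ by $\{j,k\}$,
$\{j',k'\}$, which do not cross because $j'$ and $k'$ are not between $j$ and $k$;
\item the \emph{slide}, for $j$ free, replaces a chord $\{k,k'\}$ by $\{j,k'\}$
and makes $k$ free.
\end{itemize}

(i) After a rotation, the two diagrams $\Delta$ and $\Delta'$ have the same free
points. Among the chords of $\Delta'$ that are not in $\Delta$, choose $\{j,k\}$
with $0\le j<k<2n$ and $k-j$ minimal. The points strictly between $j$ and $k$ are
free or are paired among themselves by common chords. So a flip in $\Delta$
creates $\{j,k\}$ and increases the number of common chords. Repeat until the
diagrams agree.

(ii) By mirror symmetry we may take the upper signs in \eqref{jump}, so that
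$\gamma>\beta$. Rotate the diagram so that the gap $\beta$ lies between the free
points $0$ and $\beta$. Then $\beta$ is the only free point among
$1,\dots,2\beta$. For $t=1,\dots,\beta-1$ in turn, make $\{\beta-t,\beta+t\}$ a
chord by a flip, unless it is one already. Now the chord ending at $2\beta$ can
slide to $0$. The free points $0,\beta$ are replaced by $\beta,2\beta$, which is
the required jump.
\end{proof}

\section{Reduction to words of standard form}\label{sec:std}

This section deals only with integers. A \emph{word} is a cyclic sequence of
positive integers, of even length, whose entries in odd and in even positions have
the same sum. This sum is its \emph{weight}. We write $h\sim h'$ if two words are
related by jumps. To define the \emph{partition} of a word, place integer points
on a circle with the entries as gaps, and take the unordered pair formed by the
numbers of even and of odd points. For the word of a chord diagram with $P_\Delta$
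primitive, this is the degree partition. A jump moves one point by an even
distance, so it preserves the partition. It also preserves the weight and the
greatest common divisor of the entries.

\subsection{The standard words}

\begin{thrm}\label{thm:std}
Consider a word of length $2g+2\ge4$, weight $n$ and partition $(p,q)$, whose
entries have greatest common divisor $1$. Put $j=\min(g,p,q)$ and $N=n-2g+j$. Then
the word is related by jumps to
\[
W_j=(\underbrace{1,\dots,1}_{2j},\underbrace{2,\dots,2}_{2(g-j)},N,N).
\]
\end{thrm}

\subsection{Moves in the presence of a unit entry}

Jumps with middle entry $1$ give
\begin{equation}\label{unit}
(1,1,\beta)\sim(s,1,\beta+1-s)\sim(\beta,1,1)\qquad(1\le s\le\beta).
\end{equation}
Let $h^+$ denote a word $h$ with two adjacent entries $1,1$ inserted.
By~\eqref{unit}, the class of $h^+$ does not depend on the place of insertion, and
every word of length at least four with an entry $1$ is equivalent to some $h^+$.
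Moreover $h\sim h'$ implies $h^+\sim h'^+$, because the pair can be placed outside
the three entries of a jump. The next lemma shows that the pair also makes a new
move possible.

\begin{lmm}\label{lem:shift}
Let $h$ have length at least four, and let $h'$ be obtained from it by changing
three consecutive entries $(\alpha,\beta,\gamma)$, with $\alpha\ge3$, into
$(\alpha-2,\beta,\gamma+2)$. Then $h^+\sim h'^+$.
\end{lmm}

\begin{proof}
Choose $s\in\{1,2\}$ such that $\beta+1-s$ is not divisible by $3$, and let
$s'\in\{1,2\}$ be its remainder modulo $3$. Then
\begin{align*}
(\alpha,\ s,\ 1,\ \beta+1-s,\ \gamma)
&\sim(\alpha-2,\ s,\ 3,\ \beta+1-s,\ \gamma)\\
&\sim(\alpha-2,\ \beta+1-s',\ 3,\ s',\ \gamma)\\
&\sim(\alpha-2,\ \beta+1-s',\ 1,\ s',\ \gamma+2).
\end{align*}
The three steps consist of jumps with middle entry $s$, $3$ and $s'$ respectively.
By~\eqref{unit}, the first sequence represents $h^+$ and the last one represents
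$h'^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:std}}

\paragraph{Stage 1: creating an entry $1$.}
Let $d$ be the least entry that occurs in any word of the given class, and take a
word of the class with $h_1=d$. Jumps with middle entry $h_1$ lower $h_2$ to a
value between $1$ and $d$, which must be $d$. Jumps with middle entry $h_2=d$ then
lower $h_3$ to $d$, and so on around the word. These jumps change no entry modulo
$d$. Hence $d$ divides all entries, and $d=1$.

\paragraph{Stage 2: reaching a standard word.}
Let $j$ be the largest integer such that the class contains a word made of $2j$
entries $1$ followed by a nonempty word $h$. By Stage~1 we have $1\le j\le g$. If
$j=g$, then $h$ consists of two equal entries and we have reached $W_g$.

Suppose that $j<g$, so that $h$ has length at least four. As $j\ge1$,
Lemma~\ref{lem:shift} lets us move $2$ from any entry of $h$ that is at least $3$
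to the entry two places further on, without leaving the class. An odd entry of $h$
could in this way be lowered to $1$, and \eqref{unit} would then contradict the
maximality of $j$. So all entries of $h$ are even. Lower them to $2$ one after
another, except for the last two. These two are then equal, by the definition of a
word, and the weight shows that we have reached $W_j$.

\paragraph{Stage 3: computing $j$.}
Inserting $1,1$ adds one point of each parity. If $j<g$, all points of $h$ have
the same parity, so the partition is $(j,2g+2-j)$. If $j=g$, it is $(g,g+2)$ or
$(g+1,g+1)$. In each case $j=\min(g,p,q)$. \qed

\section{The degree partition invariant}\label{sec:inv}

The first lemma is \cite[Lemma~6.1]{BG}. We include a proof.

\begin{lmm}\label{lem:nec}
The degree partition of any $D\in\tA$ satisfies \eqref{adm}.
\end{lmm}

\begin{proof}
The set $\E^\pm$ consists of the roots of odd multiplicity of $P\mp1$. So its
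cardinality is at most $n$ and has the parity of $n$. If one of the two sets is
empty, then, after changing the sign of $P$ if necessary, $P+1=2S^2$ for a
polynomial $S$. Hence $DQ^2=4S^2(S^2-1)$. As $D$ is square-free, $S^2-1$ is $D$
times a square, and $S$ gives a solution of degree $n/2$. This contradicts
primitivity.
\end{proof}

\begin{lmm}\label{lem:const}
The degree partition is locally constant on $\A$.
\end{lmm}

\begin{proof}
The partition is invariant under affine changes of $x$, so we may work in $\tA$.
Let $D_k\to D$ in $\tA$, and let $(P_k,Q_k)$ be primitive solutions. It is enough
to find a subsequence on which $D_k$ has the partition of $D$. The coefficients of
$(P_k,Q_k)$ are bounded: otherwise, dividing by the largest one and passing to a
limit, we would get a nonzero solution of $P^2=DQ^2$, although $D$ is not a
square. So a subsequence converges to a solution $(P,Q)$ for $D$ of degree at most
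$n$. For large $k$ in this subsequence, the values $\pm1$ of $P_k$ at the roots of
$D_k$ equal those of $P$ at the nearby roots of $D$. Both values occur, by
Lemma~\ref{lem:nec}. Hence $P$ is nonconstant, so it is primitive, and the
partitions agree.
\end{proof}

\begin{lmm}\label{lem:exist}
Every pair $(p,q)$ satisfying \eqref{adm} is the degree partition of a point
of~$\A$.
\end{lmm}

\begin{proof}
We may assume $p\ge q$, so that $p\ge2$. Draw the parallel chords $\{-t,t\}$ for
$1\le t\le n-1$, leaving $0$ and $n$ free. Erase $[p/2]$ of the $[n/2]$ chords
with $t$ odd, including $\{-1,1\}$, and $[(q-1)/2]$ of the $[(n-1)/2]$ chords with
$t$ even. The resulting chord diagram $\Delta$ has $p$ odd and $q$ even free
points. Since $0$ and $1$ are free, its word contains the entry $1$. So $P_\Delta$
is primitive by Lemma~\ref{lem:word}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
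By the three lemmas above, the degree partition maps the set of components onto
the set of pairs~\eqref{adm}. To prove injectivity, take two points of $\A$ with
the same partition. By Proposition~\ref{prop:equiv}, they are joined by paths to
points $[P_\Delta]$ and $[P_{\Delta'}]$, where $\Delta$ and $\Delta'$ are chord
diagrams. The words of these diagrams have the same partition by
Lemma~\ref{lem:const}. They have weight $n$ and greatest common divisor $1$ by
Lemma~\ref{lem:word}. Theorem~\ref{thm:std} relates both to the same word $W_j$.
Hence $\Delta$ and $\Delta'$ are equivalent by Proposition~\ref{prop:moves}, and
the two points lie in the same component by Proposition~\ref{prop:equiv}.

Finally, the pairs \eqref{adm} are the pairs $(g+1+r,\,g+1-r)$ with $0\le r\le m$
and $r\equiv n+g+1\pmod2$. There are $[m/2]+1$ of them if $n+g$ is odd, and
$[(m+1)/2]$ if $n+g$ is even.
\end{proof}

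\end{document}
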